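\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dotle}{\mathrel{\dot{\leq}}}

\title{Interference Alignment with Full Diversity for the $2\times 2$ $X$ Network with Any Number of Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganesan and Rajan gave a scheme for the $2\times2$ $X$ Network with four antennas per node that attains the optimal sum degrees of freedom (DoF) using local channel knowledge, and that has a diversity gain of at least four with fixed finite constellations. They asked for the largest diversity gain possible at this rate. For $M$ antennas per node, the best guarantee so far at the optimal sum DoF of $\frac{4M}{3}$ is $M+1$, due to Ganesan and Srinath. In this paper, we show that the answer is $M^2$ for every $M$. We give an explicit scheme, linear over the reals and using only local channel knowledge, that attains sum DoF $\frac{4M}{3}$ and has diversity gain $M^2$ with any finite constellation. No scheme has a larger diversity gain, even with global channel knowledge. We also prove that the same precoder, used with suitable codebooks, comes within a factor of six of the optimal diversity gain at every multiplexing gain.
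\end{abstract}

\section{Introduction}\label{sec1}
In the $2\times2$ $X$ Network, each of two transmitters (Tx) has a separate message for each of two receivers (Rx). When every node has $M$ antennas we call it the $(2,2,M)$-$X$ Network. Maddah-Ali, Motahari and Khandani \cite{MMK} achieved $\lfloor\frac{4M}{3}\rfloor$ degrees of freedom (DoF) in this network. Jafar and Shamai \cite{JaS} proved that the sum DoF is at most $\frac{4M}{3}$, and attained this value for $M>1$ by interference alignment with global channel state information at the transmitters (CSIT). Cadambe, Jafar and Wang \cite{CJW} attained it for $M=1$ by asymmetric complex signaling.

The DoF does not measure reliability in fading. Li, Jafarkhani and Jafar \cite{LJJ,LiJ} combined alignment with the Alamouti code for $M=2$. Their scheme (the LJJ scheme) has the maximum sum rate of $\frac83$ complex symbols per channel use (cspcu) and a guaranteed diversity gain of two. It needs only local CSIT, meaning that a transmitter knows just the two channels leaving it. Ganesan and Rajan extended the scheme to $M=4$ \cite{GR4} and $M=3$ \cite{GR3}, with guaranteed diversity gain $M$. Ganesan and Srinath \cite{GS} then treated arbitrary $M$ and raised the guarantee to $M+1$. To our knowledge this is the best result at sum rate $\frac{4M}{3}$ cspcu.

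Full diversity has been obtained by giving up rate. Time sharing has diversity gain $M^2$ at sum rate $M$, and the full diversity codes of \cite{SZX} have a sum rate that does not grow with $M$. For $M=2$, Kim, Kang and Choi \cite{KKC} switch alignment on for a fraction of each codeword. By tuning this fraction to the multiplexing gain, they pass from diversity gain four at one end of the tradeoff curve to sum DoF $\frac83$ at the other.

The conclusion of \cite{GR4} asks how much diversity is possible at the maximum sum rate for $M=2$ and $M=4$. We answer this for all $M$: no diversity has to be given up. Our contributions are as follows.
\begin{itemize}
\item We show that the precoders of \cite{LJJ,GR4,GS} cannot give a diversity gain above $M+1$, whichever code and receiver are used (Theorem \ref{thm1} in Section \ref{sec3}).
\item We construct a new precoder that uses local CSIT. With any finite constellation, the resulting scheme has diversity gain $M^2$, and this is the largest possible value (Theorem \ref{thm2} in Section \ref{sec4}). In the network of \cite{GR4}, the guarantee rises from $4$ in \cite{GR4} and $5$ in \cite{GS} to $16$.
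\item We prove that the same scheme attains the sum DoF of $\frac{4M}{3}$ with symbol-by-symbol decoding (Theorem \ref{thm3} in Section \ref{sec4}).
\item We give an achievable diversity-multiplexing tradeoff for this precoder. It is optimal at both ends and within a factor of six of the optimum in between (Theorem \ref{thm4} in Section \ref{sec5}).
\end{itemize}

Section \ref{sec2} sets up the model, and Section \ref{sec3} recalls the earlier schemes and explains their limitation. Section \ref{sec4} presents the new scheme. Section \ref{sec5} treats the tradeoff and compares the schemes, and Section \ref{sec6} lists what remains open. The longer proofs are in the appendices.

\emph{Notations:} We write $\iota=\sqrt{-1}$. For a matrix $A$, the symbols $A^H$, $\overline A$ and $\|A\|$ stand for its conjugate transpose, entrywise conjugate and Frobenius norm. The entrywise and Kronecker products are $\circ$ and $\otimes$. A \emph{Gaussian matrix} has i.i.d. ${\cal CN}(0,1)$ entries. The letter $\kappa$ stands for positive constants that depend neither on the power $P$ nor on the channel realization, and may change from line to line. We write $f\dotle P^a$ if $\limsup_{P\to\infty}\log f/\log P\le a$. For real $x$ we put $x^+=\max(x,0)$, and for $\lambda\in\mathbb R^M$ we put ${\cal V}(\lambda)=\prod_{k<l}(\lambda_k-\lambda_l)$.

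\section{System Model}\label{sec2}
We use the model of \cite{GR4}. The messages $W_{ij}$ from Tx-$i$ to Rx-$j$, $i,j\in\{1,2\}$, are independent and uniformly distributed. Over $T$ channel uses, Rx-$j$ observes
\begin{equation}\label{model}
Y_j=\sqrt{\frac PM}\,(H_{1j}X_1+H_{2j}X_2)+N_j ,
\end{equation}
where $N_1,N_2$ are independent $M\times T$ Gaussian matrices. The $M\times M$ channel matrices $H_{ij}$ stay fixed during a codeword and are known to both receivers. The input $X_i$ is a function of $W_{i1},W_{i2}$ and the CSIT. With local CSIT, Tx-$i$ knows $H_{i1}$ and $H_{i2}$. With global CSIT, it knows all four matrices.

The power constraint is $\E\|X_i\|^2\le TM$ for every channel realization, the mean being taken over the messages. Thus, as in the earlier schemes, power is not traded between channel realizations.

For statements about DoF, the real and imaginary parts of all channel gains are independent, with arbitrary continuous distributions. For statements about diversity, the $H_{ij}$ are independent Gaussian matrices. In both cases they are almost surely invertible. Let $P_e$ be the probability, averaged over the channels, that some message is decoded wrongly by its intended receiver. A scheme has diversity gain at least $d$ if $P_e\dotle P^{-d}$.

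\section{Background - Channel Inversion Precoders}\label{sec3}
\subsection{Review of the LJJ Scheme and Its Extensions}
The schemes of \cite{LJJ,GR4,GS} divide the time slots into three equal groups. Codewords for Rx-$1$ occupy the first two groups, and codewords for Rx-$2$ occupy the last two. Each half of a codeword is a fixed real-linear function of the other half. Tx-$i$ multiplies its codewords for Rx-$1$ and Rx-$2$ on the left by
\begin{equation}\label{old}
V_{i1}=\frac{H_{i2}^{-1}}{\|H_{i2}^{-1}\|}\qquad\text{and}\qquad V_{i2}=\frac{H_{i1}^{-1}}{\|H_{i1}^{-1}\|},
\end{equation}
respectively. The unwanted codewords then reach a receiver undistorted, up to real factors. Their sum is seen alone in one group of slots, and can therefore be subtracted from the middle group.

\subsection{Diversity Limit of Channel Inversion}
If $H_{12}$ has one small singular value, then $V_{11}$ is close to a matrix of rank one. This limits the diversity gain.

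\begin{theorem}\label{thm1}
Let $M\ge2$. Suppose that $X_1$ is the sum of $V_{11}X_{11}$ and a term not depending on $W_{11}$, where $V_{11}$ is given by (\ref{old}) and $X_{11}$ is the codeword of $W_{11}$ in a fixed finite codebook of size at least two. Then $P_e\ge\kappa P^{-(M+1)}$ for large $P$, for every receiver.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appA}.
\end{IEEEproof}

So the guarantee of \cite{GS} is exact for these precoders, and any improvement needs a different one.

\section{Conjugate Transpose Based Transmission Scheme for the $(2,2,M)$-$X$ Network}\label{sec4}
We keep the three-group layout of \cite{LJJ,GS}, with $M$ slots per group. The change is that, at the unintended receiver, the second half of a codeword will be the conjugate transpose of the first half. This relation can be enforced with a precoder that stays well conditioned however close the channel is to being singular.

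Let $K$ be an invertible $M\times M$ matrix. Let $K=U\Sigma V^H$ be its singular value decomposition, chosen by a fixed measurable rule, with $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_M)$ and $\sigma_1\ge\dots\ge\sigma_M$. Define $C=(c_{kl})$ by
\begin{equation}\label{weights}
c_{kl}=\text{the largest number }2^{-n},\ n=0,1,2,\dots,\text{ not exceeding }\min\{1,\sigma_l/\sigma_k\}.
\end{equation}
In particular $c_{kk}=1$. The precoder maps $X\in\mathbb C^{M\times M}$ to the pair
\begin{equation}\label{precoder}
A_K(X)=V(C\circ X)U^H,\qquad B_K(X)=V\Sigma^{-1}(C\circ X)^H\Sigma\,U^H .
\end{equation}

\begin{lemma}\label{lem1}
The map (\ref{precoder}) is a real-linear bijection from $\mathbb C^{M\times M}$ onto
\[
{\cal P}(K)=\{(A,B):KB=(KA)^H\},
\]
and it satisfies $\frac14\|X\|^2\le\|A_K(X)\|^2+\|B_K(X)\|^2\le2\|X\|^2$.
\end{lemma}
\begin{IEEEproof}
Both $KB_K(X)$ and $(KA_K(X))^H$ equal $U(C\circ X)^H\Sigma U^H$. The map $X\mapsto A_K(X)$ is bijective, and in ${\cal P}(K)$ the matrix $A$ determines $B$. Finally,
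\[
\|A_K(X)\|^2+\|B_K(X)\|^2=\sum_{k,l}c_{kl}^2\left(1+\frac{\sigma_k^2}{\sigma_l^2}\right)|x_{kl}|^2 ,
\]
and $\frac12<c_{kl}\max\{1,\sigma_k/\sigma_l\}\le1$ by (\ref{weights}).
\end{IEEEproof}

The message $W_{ij}$ is carried by an $M\times M$ matrix $X_{ij}$ with $\E\|X_{ij}\|^2\le M^2$. Tx-$i$ precodes $X_{i1}$ with $K=H_{i2}$ to get $(A_{i1},B_{i1})$, and precodes $X_{i2}$ with $K=H_{i1}$ to get $(A_{i2},B_{i2})$. In $T=3M$ channel uses it sends
\begin{equation}\label{tx}
X_i=\sqrt{\tfrac38}\,\big[\,A_{i1}\quad B_{i1}+B_{i2}\quad A_{i2}\,\big].
\end{equation}
Only local CSIT is used. By Lemma \ref{lem1}, $\|X_i\|^2\le\frac32(\|X_{i1}\|^2+\|X_{i2}\|^2)$, so the power constraint holds.

Put $\rho=\frac{3P}{8M}$ and split $Y_1$ into three square blocks $Y^{(1)},Y^{(2)},Y^{(3)}$. The first block contains no interference, and the third contains no desired signal. Since $H_{i1}B_{i2}=(H_{i1}A_{i2})^H$, the interference in the second block is the conjugate transpose of that in the third. Hence Rx-$1$ forms
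\begin{equation}\label{rx}
\begin{aligned}
Z_1&=Y^{(1)}&&=\sqrt\rho\,(H_{11}A_{11}+H_{21}A_{21})+N',\\
Z_2&=Y^{(2)}-(Y^{(3)})^H&&=\sqrt\rho\,(H_{11}B_{11}+H_{21}B_{21})+\sqrt2\,N'',
\end{aligned}
\end{equation}
where $N',N''$ are independent Gaussian matrices. Rx-$2$ does the same with the first and third blocks exchanged. By this symmetry, it is enough to analyze Rx-$1$.

We next specify the code. Let ${\cal S}$ be any finite constellation with at least two points and average energy at most one. Put $\omega=e^{2\pi\iota/M^2}$ and $\gamma=e^{\iota\theta}$. Each $X_{ij}$ carries $M^2$ symbols $s_0,\dots,s_{M^2-1}\in{\cal S}$ and has the entries
\begin{equation}\label{code}
x_{kl}=\frac{\gamma_{kl}}{M}\sum_{n=0}^{M^2-1}\big(\gamma\,\omega^{(k-1)M+l-1}\big)^n s_n,\qquad
\gamma_{kl}=\begin{cases}1,&k=l,\\ \gamma,&k\ne l.\end{cases}
\end{equation}
This is a discrete Fourier transform preceded and followed by phase rotations, so it is unitary. The sum rate is $\frac{4M^2}{3M}=\frac{4M}{3}$ cspcu.

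We choose $\gamma$ to be transcendental over the field generated by $\omega$ and ${\cal S}$. This excludes only countably many $\theta$. If the points of ${\cal S}$ are algebraic numbers, as for all QAM and PSK constellations, then $\theta=1$ works by Lindemann's theorem. The use of a transcendental phase to make determinants nonzero is taken from algebraic space-time coding \cite{DTB,ElD}. Here the determinant must also be bounded away from zero uniformly in the channel, and this is the reason for rounding to powers of two in (\ref{weights}).

\begin{lemma}\label{lem2}
There is a $\delta>0$ such that $|\det A_K(\triangle X)|\ge\delta$ for every invertible $K$ and every difference $\triangle X$ of codewords (\ref{code}) carrying distinct symbol vectors.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{appB}.
\end{IEEEproof}

As in \cite{GR4}, diversity is evaluated for maximum likelihood (ML) decoding of the two desired codewords after the interference has been canceled.

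\begin{theorem}\label{thm2}
Let $M\ge1$.
\begin{enumerate}
\item[(a)] Under ML decoding of $(X_{11},X_{21})$ from (\ref{rx}), every average pairwise error probability is at most
\[
\delta^{-2M}\left(\frac{32M}{3P}\right)^{M^2}.
\]
Consequently, the proposed scheme satisfies $P_e\le\kappa P^{-M^2}$.
\item[(b)] Every scheme of fixed block length in which $W_{11}$ takes at least two values satisfies $P_e\ge\kappa P^{-M^2}$ for large $P$, even with global CSIT.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appC}.
\end{IEEEproof}

The next theorem shows that all the transmitted symbols remain linearly separable. It holds for every $\theta$.

\begin{theorem}\label{thm3}
Let $M\ge1$. Almost surely, the noiseless map $(X_{11},X_{21})\mapsto(Z_1,Z_2^H)$ is an invertible complex-linear map, and likewise at Rx-$2$. Hence, with Gaussian inputs and symbol-by-symbol decoding, the proposed scheme attains $\frac M3$ DoF per message and the optimal sum DoF of $\frac{4M}{3}$.
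\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appD}.
\end{IEEEproof}

Theorems \ref{thm2} and \ref{thm3} show that the maximum diversity gain at sum rate $\frac{4M}{3}$ cspcu is exactly $M^2$, with either local or global CSIT. For $M=1$, the scheme is a form of the asymmetric complex signaling of \cite{CJW}.

\section{Diversity-Multiplexing Tradeoff and Comparison}\label{sec5}
Theorems \ref{thm2} and \ref{thm3} concern the two extremes of the diversity-multiplexing tradeoff \cite{ZhT}. We now keep the precoder and the cancellation step as they are, and let the codebooks grow with $P$. The multiplexing gain is $r$ if $T$ is fixed and each message takes $\lceil P^{rT}\rceil$ values. Let $d_M(r)$ be the piecewise linear function through the points
\[
\left(\frac{k^2}{3M},\ M(M-k)\right),\qquad k=0,1,\dots,M .
\]
It is convex, with $d_M(0)=M^2$ and $d_M(\frac M3)=0$.

\begin{theorem}\label{thm4}
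Let $0<r\le\frac M3$.
\begin{enumerate}
\item[(a)] There are codebooks spanning $M$ consecutive uses of (\ref{tx}) for which ML decoding from (\ref{rx}) gives diversity gain at least $d_M(r)$. For $M=2$, the diversity gain is at least $4-6r$.
\item[(b)] No scheme has diversity gain above $3M(M-3r)$, even with global CSIT.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appE}.
\end{IEEEproof}

A convex function lies above the extension of its last segment, so $d_M(r)\ge\frac{M}{2M-1}\,M(M-3r)$. The two bounds therefore differ by a factor of less than six. For $M=2$, the line $4-6r$ is the one that the switched scheme of \cite{KKC} is reported to come close to. It reads $4-3r$ there because rates are counted per user.

Table \ref{tab1} compares the schemes for fixed constellations. The proposed scheme has the diversity gain of time sharing and the sum rate of alignment. Its block length equals that of the general construction in \cite{GS}, and is twice that of the schemes in \cite{LJJ,GR4}. These comparisons are analytical and concern high $P$. We have not optimized the constant $\delta$.

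\begin{table}[ht]
\centering
\caption{Schemes with fixed finite constellations}\label{tab1}
\begin{tabular}{|l|c|c|c|c|}
\hline
Scheme & $M$ & Sum rate (cspcu) & Diversity gain proved & Diversity gain at most\\
\hline
Time sharing & any & $M$ & $M^2$ & $M^2$\\
LJJ \cite{LJJ} & $2$ & $8/3$ & $2$ & $3$\\
Ganesan-Rajan \cite{GR4} & $4$ & $16/3$ & $4$ & $5$\\
Ganesan-Srinath \cite{GS} & $\ge2$ & $4M/3$ & $M+1$ & $M+1$\\
Proposed & any & $4M/3$ & $M^2$ & $M^2$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec6}
For every $M$, one explicit scheme with local CSIT attains both the maximum sum DoF $\frac{4M}{3}$ and the maximum diversity gain $M^2$ of the $(2,2,M)$-$X$ Network. In particular, the values asked for in \cite{GR4} are $4$ for $M=2$ and $16$ for $M=4$.

We have not determined the optimal tradeoff at intermediate multiplexing gains. The curve $d_M(r)$ is not optimal in general: for $r\le\frac M5$, decoding all four messages at each receiver already attains the single-user tradeoff \cite{TVZ}. We also leave open whether a block length below $3M$ is compatible with full diversity at the maximum sum rate.

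\appendices
\section{Proof of Theorem \ref{thm1}}\label{appA}
We start with a standard testing bound, which is used again in Appendix \ref{appC}.

\begin{lemma}\label{lem3}
Fix the channel matrices, and let $W_{11}$ take at least two values. Suppose that $Y_1=D+D'+N_1$, where $D$ and $D'$ are functions of the messages, $D'$ does not depend on $W_{11}$, and $\E\|D\|^2\le\frac18$. Then any decoder of $W_{11}$ errs with probability at least $\frac14$.
\end{lemma}
\begin{IEEEproof}
If $D$ is deleted, the observation is independent of $W_{11}$, and the error probability is at least $\frac12$. The relative entropy between the joint laws of the messages and the observation, with and without $D$, is $\E\|D\|^2$ nats. By Pinsker's inequality, the total variation distance between these laws is at most $\frac14$.
\end{IEEEproof}

We also recall that the ordered squared singular values $\mu=(\mu_1,\dots,\mu_M)$ of an $M\times M$ Gaussian matrix have the density (see \cite{ZhT})
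\begin{equation}\label{wishart}
\kappa\,{\cal V}(\mu)^2e^{-\sum_k\mu_k},\qquad \mu_1>\dots>\mu_M>0 .
\end{equation}

Let $\sigma_1\ge\dots\ge\sigma_M$ be the singular values of $H_{12}$, with right singular vectors $v_k$. Then
\[
\|H_{11}V_{11}\|^2=\frac{\sum_k\sigma_k^{-2}\|H_{11}v_k\|^2}{\sum_k\sigma_k^{-2}}
\le\|H_{11}v_M\|^2+\frac{\sigma_M^2}{\sigma_{M-1}^2}\sum_{k<M}\|H_{11}v_k\|^2 .
\]
Let $0<\epsilon\le\frac12$. By (\ref{wishart}), the event $\{\sigma_M^2\le\epsilon,\ \sigma_{M-1}\ge1\}$ has probability at least $\kappa\epsilon$. Given $H_{12}$, the vectors $H_{11}v_k$ are independent Gaussian vectors. So the event $\{\|H_{11}v_M\|^2\le\epsilon,\ \sum_{k<M}\|H_{11}v_k\|^2\le1\}$ has conditional probability at least $\kappa\epsilon^M$. When both events occur, $\|H_{11}V_{11}\|^2\le2\epsilon$.

Take $\epsilon$ to be a small enough constant multiple of $1/P$. On the intersection of the two events, Lemma \ref{lem3} applies with $D=\sqrt{P/M}\,H_{11}V_{11}X_{11}$. Hence $P_e\ge\kappa P^{-(M+1)}$. \hfill$\blacksquare$

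\section{Proof of Lemma \ref{lem2}}\label{appB}
Let ${\cal C}$ be the set of $M\times M$ matrices with ones on the diagonal and all other entries in $\{0,1,\frac12,\frac14,\dots\}$. This set is compact, its members have rational entries, and it contains every matrix (\ref{weights}).

Fix $C\in{\cal C}$ and a nonzero difference $\triangle s$ of symbol vectors. Let $n_0$ be the least $n$ with $\triangle s_n\ne0$. Regard the entries of $C\circ\triangle X$ as polynomials in $\gamma$ over the field generated by $\omega$ and ${\cal S}$. By (\ref{code}), the lowest nonzero term of each diagonal entry has degree exactly $n_0$, while each off-diagonal entry is divisible by $\gamma^{n_0+1}$. Thus only the product of the diagonal entries contributes to the coefficient of $\gamma^{Mn_0}$ in $\det(C\circ\triangle X)$, and this coefficient is nonzero. As $\gamma$ is transcendental over the field, $\det(C\circ\triangle X)\ne0$.

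The continuous function $C\mapsto|\det(C\circ\triangle X)|$ therefore has a positive minimum on ${\cal C}$. Let $\delta$ be the smallest of these minima over the finitely many $\triangle s$. The lemma follows because $|\det A_K(\triangle X)|=|\det(C\circ\triangle X)|$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm2}}\label{appC}
(a) Consider two distinct pairs of codewords, and let $(\triangle A_i,\triangle B_i)$ be the precoded difference for Tx-$i$. Given the channels, the Chernoff bound for the pairwise error probability in (\ref{rx}) is
\begin{equation}\label{chernoff}
\exp\left(-\frac\rho4\Big\|\sum_iH_{i1}\triangle A_i\Big\|^2-\frac\rho8\Big\|\sum_iH_{i1}\triangle B_i\Big\|^2\right).
\end{equation}
We discard the second term. The matrices $\triangle A_1,\triangle A_2$ depend on the channels only through $H_{12},H_{22}$, which are independent of $H_{11},H_{21}$. For fixed matrices $A_1,A_2$ and $t>0$, the rows of $H_{11}A_1+H_{21}A_2$ are i.i.d. complex Gaussian vectors. Hence, as in \cite{TSC},
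\begin{equation}\label{gauss}
\E\,e^{-t\|H_{11}A_1+H_{21}A_2\|^2}=\det\big(I+tA_1^HA_1+tA_2^HA_2\big)^{-M}.
\end{equation}
At least one of the two codeword differences is nonzero. By Lemma \ref{lem2}, for $A_i=\triangle A_i$ the determinant in (\ref{gauss}) is at least $t^M\delta^2$, whatever $H_{12}$ and $H_{22}$ are. Taking $t=\frac\rho4=\frac{3P}{32M}$ gives the stated bound. A union bound over the codeword pairs and the two receivers gives $P_e\le\kappa P^{-M^2}$.

(b) Put $D=\sqrt{P/M}\,H_{11}X_1$ and $D'=\sqrt{P/M}\,H_{21}X_2$. The power constraint gives $\E\|D\|^2\le PT\|H_{11}\|^2$ for every channel realization. So Lemma \ref{lem3} applies whenever $\|H_{11}\|^2\le\frac1{8PT}$. This event has probability at least $\kappa P^{-M^2}$ for large $P$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm3}}\label{appD}
Put $F_i=H_{i2}A_{i1}$ and $G_i=H_{i1}H_{i2}^{-1}$. The map $X_{i1}\mapsto F_i$ is a complex-linear bijection, and $H_{i2}B_{i1}=F_i^H$. Without noise, (\ref{rx}) becomes
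\[
\rho^{-1/2}Z_1=G_1F_1+G_2F_2,\qquad\rho^{-1/2}Z_2^H=F_1G_1^H+F_2G_2^H .
\]
These are $2M^2$ complex-linear equations in $2M^2$ unknowns. Let $E=G_1^{-1}G_2=H_{12}H_{11}^{-1}H_{21}H_{22}^{-1}$. If both right-hand sides vanish, then $F_1=-EF_2$ and $F_1=-F_2E^H$, so that
\[
EF_2-F_2E^H=0 .
\]
After vectorization, this equation forces $F_2=0$, and hence $F_1=0$, provided that
\[
f=\det\big(I\otimes E-\overline E\otimes I\big)\ne0 .
\]

The function $|\det H_{11}\det H_{22}|^{2M^2}f$ is a polynomial in the real and imaginary parts of the channel gains. It is not the zero polynomial, since $H_{21}=\iota I$ and $H_{11}=H_{12}=H_{22}=I$ give $f=(2\iota)^{M^2}$. A nonzero polynomial in independent, continuously distributed real variables is almost surely nonzero, by Fubini's theorem and induction on the number of variables. Thus the map is almost surely invertible.

Rx-$1$ can now invert this map and the unitary map (\ref{code}). It obtains each desired symbol plus circularly symmetric Gaussian noise of variance $a/P$, where $a$ is finite and does not depend on $P$. Each symbol stream therefore supports the rate $\log P-O(1)$ when it is decoded on its own. A message has $M^2$ streams in $3M$ channel uses, which gives $\frac M3$ DoF. The sum $\frac{4M}{3}$ meets the outer bound of \cite{JaS}. \hfill$\blacksquare$

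\section{Proof of Theorem \ref{thm4}}\label{appE}
\subsection{Two Integral Estimates}
A random element of a real vector space of matrices is called \emph{standard} if its density on that space is proportional to $e^{-\|\cdot\|^2}$. For invertible $K$, let ${\cal A}(K)$ be the real vector space of all $A$ such that $KA$ is Hermitian. For a positive definite matrix $Q$ with eigenvalues $\nu_1\ge\dots\ge\nu_M$ and leading principal minors $m_1(Q),\dots,m_M(Q)$, put $m_0(Q)=1$ and
\[
\Psi(Q)=\prod_{k,l=1}^M(\nu_k+\nu_l),\qquad\Phi(Q)=\prod_{k=1}^Mm_k(Q)\,m_{k-1}(Q).
\]

\begin{lemma}\label{lem4}
Let $K=U\Sigma V^H$ be any singular value decomposition of an invertible matrix, with the singular values in non-increasing order, and let $\tilde V$ be $V$ with its columns reversed. Let $A$ be standard on ${\cal A}(K)$, and let $\Gamma-I$ be positive semidefinite. Then, with $\kappa$ depending only on $M$,
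\begin{align}
\E\,e^{-\tr(A^H(\Gamma-I)A)}&=\left(\frac{\Psi(K^{-H}K^{-1})}{\Psi(K^{-H}\Gamma K^{-1})}\right)^{1/2}\le\kappa\,\Phi(\tilde V^H\Gamma\tilde V)^{-1/2},\label{left}\\
\E\,e^{-\tr(A(\Gamma-I)A^H)}&\le\kappa\,\Phi(U^H\Gamma U)^{-1/2}.\label{right}
\end{align}
\end{lemma}
\begin{IEEEproof}
Put $p_k=\nu_1\cdots\nu_k$ and $p_0=1$. Then $\prod_{k,l}\max(\nu_k,\nu_l)=\prod_kp_kp_{k-1}$, and $\Psi(Q)$ lies between this number and $2^{M^2}$ times it. Cauchy interlacing gives $p_k\ge m_k(Q)$. So, for every diagonal matrix $D$ with positive non-increasing diagonal entries,
\begin{equation}\label{psi}
\Psi(DQD)\ge\Phi(DQD)=\Phi(D^2)\Phi(Q)\ge2^{-M^2}\Psi(D^2)\Phi(Q).
\end{equation}

For diagonal $Q$ and Hermitian $S$, we have $\tr(SQS)=\frac12\sum_{k,l}(\nu_k+\nu_l)|s_{kl}|^2$. By unitary invariance, for every positive definite $Q$ the integral over Hermitian matrices is
\[
\int e^{-\tr(SQS)}\,dS=\kappa\,\Psi(Q)^{-1/2}.
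\]
The mean in (\ref{left}) is the integral of $e^{-\tr(A^H\Gamma A)}$ over ${\cal A}(K)$, divided by the same integral with $\Gamma=I$. Substituting $A=K^{-1}S$ gives the equality in (\ref{left}). Now $K^{-H}\Gamma K^{-1}$ is unitarily similar to $D\tilde V^H\Gamma\tilde VD$, where $D=\operatorname{diag}(\sigma_M^{-1},\dots,\sigma_1^{-1})$. So (\ref{psi}) gives the inequality.

For (\ref{right}), parametrize ${\cal A}(K)$ by $A=VS\Sigma U^H$ with $S$ Hermitian. Then $\tr(A\Gamma A^H)=\tr(S\Sigma U^H\Gamma U\Sigma S)$. The mean is therefore $\big(\Psi(\Sigma^2)/\Psi(\Sigma U^H\Gamma U\Sigma)\big)^{1/2}$, and (\ref{psi}) applies with $D=\Sigma$.
\end{IEEEproof}

The second estimate rests on a theorem of Baryshnikov \cite{Bar}. Let $\Gamma$ be Hermitian with eigenvalues $\lambda_1>\dots>\lambda_M$, and let $U$ be a Haar distributed unitary matrix. Consider the $M(M-1)/2$ eigenvalues of the leading principal submatrices of $U^H\Gamma U$ of orders $1,\dots,M-1$. The theorem states that they are jointly uniformly distributed on the Gelfand-Tsetlin polytope $GT(\lambda)$, which is the set defined by the Cauchy interlacing inequalities. The volume of this polytope is ${\cal V}(\lambda)/\prod_{k=1}^{M-1}k!$.

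\begin{lemma}\label{lem5}
Let $\Gamma$ and $U$ be as above, with $\lambda_M>0$. Put $h_s(x)=\int_1^xt^{-2s}dt$, applied to vectors coordinatewise. Then
\[
\E\,\Phi(U^H\Gamma U)^{-s}=\frac{{\cal V}(h_s(\lambda))}{{\cal V}(\lambda)}\prod_k\lambda_k^{-s}.
\]
\end{lemma}
\begin{IEEEproof}
We have $\Phi(U^H\Gamma U)=\prod_k\lambda_k\prod_ax_a^2$, where the $x_a$ are the coordinates of the random point of $GT(\lambda)$. Since $h_s$ is increasing, applying it to every coordinate maps $GT(\lambda)$ onto $GT(h_s(\lambda))$. The Jacobian of this map is $\prod_ax_a^{-2s}$. So the mean of $\prod_ax_a^{-2s}$ is the ratio of the two volumes.
\end{IEEEproof}

Put $\tau=\rho/128$. We shall take $\Gamma=I+\tau RR^H$ for an $M\times M$ Gaussian matrix $R$. By (\ref{wishart}), its eigenvalues have the density
\begin{equation}\label{density}
\kappa\,\tau^{-M^2}{\cal V}(\lambda)^2\prod_ke^{-(\lambda_k-1)/\tau},\qquad\lambda_1>\dots>\lambda_M>1 .
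\end{equation}
For fixed real $a$ and $b\ge0$, splitting the integral at $x=\tau$ shows that
\begin{equation}\label{onedim}
\int_1^\infty x^{a-1}(1+\log x)^be^{-(x-1)/\tau}\,dx\dotle P^{a^+}.
\end{equation}

\subsection{Proof of Part (a)}
\emph{Step 1: Random coding.} Here $T=3M^2$. Put $L=P^{3Mr}$, so that each message takes $\lceil L^M\rceil$ values. A codeword consists of $M$ square matrices, which are used as $X_{ij}$ in the $M$ successive blocks. Draw all entries of all codewords independently from ${\cal CN}(0,\frac18)$.

By Markov's inequality, the probability that one of the four codebooks has average codeword energy above $M^3$ is at most $\frac12$. The probability that $P_e$ exceeds four times its ensemble mean is at most $\frac14$. So it suffices to bound the ensemble mean.

For nonempty $J\subseteq\{1,2\}$, define the following function of the channels:
\[
g_J=\E\exp\Big(-\tau\Big\|\sum_{i\in J}H_{i1}A_i\Big\|^2\Big),
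\]
where the $A_i$ are independent and standard on ${\cal A}(H_{i2})$.

Consider a competing message pair that differs from the true one exactly for the transmitters in $J$. In each block, the difference for Tx-$i$, $i\in J$, has i.i.d. ${\cal CN}(0,\frac14)$ entries. By Lemma \ref{lem1}, its precoded image is a centered Gaussian element of ${\cal P}(H_{i2})$ whose covariance is at least $\frac1{16}$ times the standard one. For a positive semidefinite quadratic form $q$, the mean of $e^{-q}$ under a centered Gaussian law is a non-increasing function of the covariance. So the factor (\ref{chernoff}) for one block has mean at most
\[
\E\exp\Big(-\tau\Big\|\sum_{i\in J}H_{i1}A_i'\Big\|^2-\tau\Big\|\sum_{i\in J}H_{i1}B_i'\Big\|^2\Big),
\]
where the pairs $(A_i',B_i')$ are independent and standard on ${\cal P}(H_{i2})$. The map
\[
(A,B)\mapsto\Big(\frac{A+B}{\sqrt2},\ \frac{A-B}{\iota\sqrt2}\Big)
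\]
is an isometry from ${\cal P}(K)$ onto ${\cal A}(K)\times{\cal A}(K)$. It preserves the norm of every pair of matrices and commutes with left multiplication. Hence the last mean equals $g_J^2$.

The $M$ blocks are independent. Given the channels, the mean error probability at Rx-$1$ is therefore at most
\begin{equation}\label{union}
\sum_J\min\big\{1,\,4(L^{|J|}g_J^2)^M\big\}\le4\sum_J\big(L^{|J|}g_J^2\big)^{s_J},
\end{equation}
for any choice of $s_J\in[0,M]$. We now average each term over the channels.

\emph{Step 2: Both messages wrong.} For $J=\{1,2\}$ take $s_J=\frac12$. By (\ref{gauss}),
\[
\E\,g_{\{1,2\}}=\E\det\big(I+\tau A_1^HA_1+\tau A_2^HA_2\big)^{-M}=\E\,e^{-\tau\|A_1R\|^2}e^{-\tau\|A_2R\|^2},
\]
where $R$ is an independent Gaussian matrix. The pairs $(H_{12},A_1)$ and $(H_{22},A_2)$ are i.i.d. So the right-hand side equals $\E\,\varphi(R)^2$, where $\varphi(R)$ is the mean of $e^{-\tau\|A_1R\|^2}$ over $(H_{12},A_1)$.

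The law of $H_{12}$ is invariant under left multiplication by unitary matrices, so its left singular basis can be taken to be Haar distributed. Applying (\ref{right}) and Lemma \ref{lem5} to $\Gamma=I+\tau RR^H$ gives
\[
\varphi(R)\le\kappa\,\frac{{\cal V}(\log\lambda)}{{\cal V}(\lambda)}\prod_k\lambda_k^{-1/2}.
\]
When this is squared and integrated against (\ref{density}), the factors ${\cal V}(\lambda)^2$ cancel. By (\ref{onedim}) with $a=0$, we get $\E\,g_{\{1,2\}}\dotle P^{-M^2}$. Thus
\begin{equation}\label{joint}
\E\big[L\,g_{\{1,2\}}\big]\dotle P^{-M(M-3r)}.
\end{equation}
This is sufficient, since $d_M(r)\le M(M-3r)$ by convexity.

\emph{Step 3: One message wrong.} By symmetry, let $J=\{1\}$. Choose $m\in\{1,\dots,M\}$ with $(m-1)^2\le3Mr\le m^2$, and take $s=s_J=\frac M{2m-1}$. Then $\frac12<s\le M$.

The matrix $\Gamma=I+\tau H_{11}^HH_{11}$ is independent of $K=H_{12}$, and its law is invariant under unitary conjugation. By (\ref{left}), Lemma \ref{lem5} and (\ref{density}),
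\[
\E\,g_{\{1\}}^{2s}\le\kappa\,\tau^{-M^2}\int{\cal V}(\lambda)\,{\cal V}(h_s(\lambda))\prod_k\lambda_k^{-s}e^{-(\lambda_k-1)/\tau}\,d\lambda ,
\]
where the integral is over $\lambda_1>\dots>\lambda_M>1$. For $k<l$ we have $\lambda_k-\lambda_l\le\lambda_k$ and $h_s(\lambda_k)-h_s(\lambda_l)\le\lambda_l^{1-2s}/(2s-1)$. With these bounds, the total power of $\lambda_k$ in the integrand is
\[
(M-k)+(1-2s)(k-1)-s=M-1-s(2k-1).
\]
Moreover, $\sum_k\big(M-s(2k-1)\big)^+=Mm-sm^2$. So (\ref{onedim}) yields
\[
\E\big[L^sg_{\{1\}}^{2s}\big]\dotle P^{-M(M-m)-s(m^2-3Mr)}=P^{-d_M(r)}.
\]
Together with (\ref{union}) and (\ref{joint}), this proves the first claim.

\emph{Step 4: The case $M=2$.} Here $\Psi(Q)=4\det Q\,(\tr Q)^2$. The adjugate $\hat K$ of $K=H_{12}$ is again a Gaussian matrix. With $\Gamma$ as in Step 3, the equality in (\ref{left}) gives
\[
g_{\{1\}}^{-2}=\det\Gamma\left(\frac{\tr(\hat K^H\Gamma\hat K)}{\|\hat K\|^2}\right)^2\ge\lambda_1^3\lambda_2\,b^2,\qquad b=\frac{\|u^H\hat K\|^2}{\|\hat K\|^2},
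\]
where $u$ is a unit eigenvector of $\Gamma$ for $\lambda_1$. Given $\Gamma$, the variable $b$ has density $6b(1-b)$ on $[0,1]$, so $\E\,b^{-2s}$ is finite for $0<s<1$. Using ${\cal V}(\lambda)^2\le\lambda_1^2$ in (\ref{density}), and then (\ref{onedim}), we obtain
\[
\E\,g_{\{1\}}^{2s}\dotle P^{-4+(3-3s)+(1-s)}=P^{-4s}.
\]
Hence the terms of (\ref{union}) with $|J|=1$ have mean $\dotle P^{-s(4-6r)}$ for every $s<1$. Letting $s\to1$ and using (\ref{joint}) gives the diversity gain $4-6r$.

\subsection{Proof of Part (b)}
We apply a three-message argument of the kind used in \cite{JaS} on an event of deep fading. Fix $\beta$ with $1-\frac{3r}M<\beta<1$. The event
\[
\|H_{11}-2P^{-\beta/2}I\|\le P^{-\beta/2},\qquad\|H_{12}\|\le P^{-\beta/2},\qquad\|H_{21}\|\le P^{-\beta/2}
\]
has probability at least $\kappa P^{-3M^2\beta}$. On this event, $G=H_{12}H_{11}^{-1}$ has spectral norm at most one. Fix channels in the event, and let $p$ be the conditional error probability of the scheme.

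Reveal $W_{22}$ to Rx-$1$. After decoding $W_{11}$ and $W_{21}$, it can rebuild $X_2$ and form
\[
G\Big(Y_1-\sqrt{P/M}\,H_{21}X_2\Big)+\sqrt{P/M}\,H_{22}X_2+\tilde N,
\]
where $\tilde N$ is fresh noise with i.i.d. ${\cal CN}(0,I-GG^H)$ columns. When the true $X_2$ is used, this matrix has the same joint law with the messages as $Y_2$. By running the decoder of Rx-$2$ on it, Rx-$1$ recovers all three of $W_{11},W_{21},W_{12}$ with error probability at most $2p$.

The signal power at Rx-$1$ is at most $\kappa P^{1-\beta}$. So, if $p<\frac12$, Fano's inequality gives
\[
(1-2p)\,3rT\log P-\log2\le TM\log\big(1+\kappa P^{1-\beta}\big).
\]
Since $3r>M(1-\beta)$, it follows that $p$ is bounded below by a positive constant for large $P$. Hence $P_e\ge\kappa P^{-3M^2\beta}$. Letting $\beta$ decrease to $1-\frac{3r}M$ completes the proof. \hfill$\blacksquare$

\end{document}
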